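\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The lowest degrees of the $q,t$-Catalan polynomial]{A cancellation-free formula for the lowest degrees of the $q,t$-Catalan polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write each of the lowest $\lfloor\sqrt{2n}/6\rfloor+1$ homogeneous parts of the $q,t$-Catalan polynomial $\mathcal C_n$ as a sum of products of Gaussian polynomials, with no signs and with a common center of symmetry. This gives a counting rule for the symmetric monomial strings of $\mathcal C_n$ at the end opposite to the one treated by earlier string formulas. We also give a counting rule for the coefficient of $s_\lambda$ in the plethysm $h_n[h_d]$ when $\lambda$ has at most three rows and $\lambda_2\le d$.
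\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal C_n=\sum q^{area}t^{dinv}$, summed over Dyck paths of semilength $n\ge1$ (see \cite{Hag}). By Haiman's work \cite{Hai}, $\mathcal C_n$ is a character of $GL_2$. It is therefore a sum of \emph{symmetric strings}
\[
s_{a,b}=q^at^b+q^{a-1}t^{b+1}+\cdots+q^bt^a\qquad(a\ge b),
\]
and one would like to know what the multiplicity of each string counts. Hawkes \cite{H22} proposed a formula for the rational $q,t$-Catalan polynomial in terms of these strings, but it has negative terms. Bijections exchanging $area$ and $dinv$ have since been constructed \cite{BHLY,GLLL,H26c}. They explain the symmetry, but the multiplicities are a further question.

The explicit string decompositions in the literature start from the top degree $\binom n2$ and are measured by the deficit $\binom n2-area-dinv$. They reach deficit $9$ in \cite{LLL}, $11$ in \cite{HLLL}, $20$ in \cite{H22}, $2n-8$ in \cite{H26a}, and $3n-15$ in \cite{H26b}. The last of these papers also treats the paths whose deficit is at most $\min(area,dinv)$. Here we start from the lowest degree, where the deficit is $\binom n2-O(n^{3/2})$.

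Throughout, write
\[
n=\binom{\mu+1}2+\rho\quad(0\le\rho\le\mu),\qquad \sigma=\mu+1-\rho,\qquad D=\frac{\mu^3-\mu}3+\rho\mu .
\]
Substitute $q=yz$ and $t=y/z$. For integers $N$ and $m\ge0$, put
\[
[N]=\frac{z^N-z^{-N}}{z-z^{-1}},\qquad \gb Nm=\frac{[N][N-1]\cdots[N-m+1]}{[1][2]\cdots[m]} .
\]
Then $s_{a,b}=y^{a+b}[a-b+1]$. We will see that the lowest degree in $\mathcal C_n$ is $D$, so we write $\mathcal C_n=\sum_{g\ge0}y^{D+g}\,\mathcal C_n^{(g)}$. Our main result is the following. Its notation is defined in section 3.

\begin{result}\label{res1}
Let $\nu=\mu$ if $\sigma\ge\rho$, and let $\nu=\mu+1$ otherwise. For $0\le g\le\mu$,
\begin{equation}\label{main}
\mathcal C_n^{(g)}=\sum\ \gb{\nu+1+I}{j}\ \prod_{r\ge1}\gb{\nu+1+r}{p_r}\ \prod_{\alpha}\gb{P_\alpha+m_\alpha}{m_\alpha},
\end{equation}
where the sum is over the configurations $(m,p)$ of level $\nu$ and degree $D+g$. If $3g\le\max(\rho,\sigma)+1$, then every nonzero term is a product of ordinary Gaussian polynomials. This holds in particular for all $g\le\sqrt{2n}/6$. In this range the multiplicity of each string is the size of an explicit set (Corollary \ref{rule}).
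\end{result}

\begin{example}\label{ten}
For $n=10$ we have $\mu=4$, $\rho=0$ and $D=20$. Result \ref{res1} gives
\[
\mathcal C_{10}^{(0)}=1,\qquad \mathcal C_{10}^{(1)}=[6][3],\qquad \mathcal C_{10}^{(2)}=\gb72+[6][2]+[6][4].
\]
So the three lowest parts of $\mathcal C_{10}$ are $s_{10,10}$, then $s_{14,7}+s_{13,8}+s_{12,9}$, and then
\[
s_{16,6}+s_{15,7}+3s_{14,8}+2s_{13,9}+2s_{12,10}.
\]
\end{example}

Since $\mathcal C_n^{(0)}=\gb{\mu+1}\rho$, every Gaussian polynomial is the lowest part of some $\mathcal C_n$. Any general rule for the strings of $\mathcal C_n$ must therefore contain a rule for the strings of Gaussian polynomials, such as O'Hara's \cite{OH}. This is why we use them as building blocks. Formula \eqref{main} has the shape of the KOH identity \cite{Z} and of the Kirillov--Reshetikhin formula \cite{KR}.

The proof has three steps.
\begin{enumerate}
\item In low degrees, $\mathcal C_n$ is the generating function of the $n$-element subsets of $\mathbb N^2$ multiplied by $\prod_{(i,j)\ne(0,0)}(1-q^it^j)$.
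\item A $q$-series identity absorbs the negative terms of this product into the cells that a subset leaves empty.
\item An estimate shows that the resulting vacancy numbers $P_\alpha$ are too large to create new signs.
\end{enumerate}
The second step was suggested by the linking and unlinking of symmetric quivers in \cite{EKL}, although no result of that paper is used.

For multisets of cells, the factor $(1-q)(1-t)$ can be absorbed in every degree. This has a consequence for plethysm. Pak, Panova and Swanson \cite{PPS} gave a counting rule for plethysm coefficients indexed by partitions with two rows, and we obtain one for three rows in a stable range.

\begin{result}\label{res2}
Let $\lambda\vdash nd$ have at most three rows, with $\lambda_2\le d$. The coefficient of $s_\lambda$ in $h_n[h_d]$ is given by the subtraction-free formula of Theorem \ref{pleth}.
\end{result}

We do not solve the whole problem. Result \ref{res1} concerns the classical slope, and it covers on the order of $\sqrt n$ of the roughly $n^2/2$ degrees. We have no cancellation-free formula for all of $\mathcal C_n$.

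\subsection{Contents}
\begin{itemize}
\item Section 2 proves the product formula of step (1).
\item Section 3 defines configurations and bounds their vacancy numbers.
\item Section 4 collects the $q$-series identities we need.
\item Section 5 proves the identity of step (2).
\item Section 6 proves Result \ref{res1} and states the counting rule.
\item Section 7 proves Result \ref{res2}.
\end{itemize}

\section{Cells, degree, and the product formula}

A \emph{cell} is a point $(i,j)\in\mathbb N^2$. Its monomial is $q^it^j$ and its degree is $i+j$. The $a+1$ cells of degree $a$ form \emph{layer} $a$. Let
\[
E_N(\xi)=\prod_{i=0}^{N-1}(1+\xi z^{1-N+2i})=\sum_{m\ge0}\gb Nm\xi^m .
\]
Put $L=(1-q)(1-t)$, and define $A_n$ and $K$ by
\[
\sum_{n\ge0}A_nw^n=\prod_{a\ge0}E_{a+1}(wy^a),\qquad K=\prod_{(i,j)\ne(0,0)}(1-q^it^j)=\prod_{r\ge1}E_{r+1}(-y^r).
\]
Thus $A_n=e_n[1/L]$ is the generating function of the sets of $n$ cells. Such a set has least total degree when it fills layers $0,\dots,\mu-1$ and has $\rho$ cells in layer $\mu$. That degree is $D$. For $n+1$ cells the least total degree is $D+\mu$.

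Regard a partition $\lambda$ as a set of cells. Let $B_\lambda$ and $T_\lambda$ be the sum and the product of their monomials, and put
\[
\Pi_\lambda=\prod_{(i,j)\in\lambda\setminus\{(0,0)\}}(1-q^it^j),\qquad w_\lambda=\prod_{c\in\lambda}(q^{a(c)}-t^{l(c)+1})(t^{l(c)}-q^{a(c)+1}),
\]
where $a(c)$ and $l(c)$ are the arm and the leg of $c$. We use the formulas
\begin{equation}\label{GH}
\mathcal C_n=\sum_{\lambda\vdash n}\frac{T_\lambda^2}{w_\lambda}\,LB_\lambda\Pi_\lambda,\qquad A_n=\sum_{\lambda\vdash n}\frac{T_\lambda^2}{w_\lambda}.
\end{equation}
The first is the Garsia--Haiman formula \cite{GH96}, whose agreement with the sum over Dyck paths is due to Garsia and Haglund \cite{GH02} (see \cite[Ch.~3]{Hag}). The second comes from the Cauchy identity for modified Macdonald polynomials \cite{GH96},
\[
e_n[XY/L]=\sum_{\lambda\vdash n}\tilde H_\lambda[X]\,\tilde H_\lambda[Y]/w_\lambda ,
\]
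by pairing with $e_n[X]e_n[Y]$ and using $\langle\tilde H_\lambda,e_n\rangle=T_\lambda$.

\begin{claim}\label{product}
We have $\mathcal C_n\equiv KA_n\pmod{y^{D+\mu+1}}$.
\end{claim}

\begin{proof}
Expand in powers of $y$ over $\mathbb Q(z)$. The factor of $w_\lambda$ belonging to $c$ has order at most $a(c)+l(c)$, and these numbers sum to $\deg T_\lambda$. So $T_\lambda/w_\lambda$ has order at least $0$.

Let $\delta\ge1$ be the least degree of a cell outside $\lambda$. Let $N$ be the sum of the monomials of the cells of degree $\delta$ outside $\lambda$. Modulo $y^{\delta+1}$ we have
\[
LB_\lambda=1-L\sum_{(i,j)\notin\lambda}q^it^j\equiv1-N,\qquad K/\Pi_\lambda=\prod_{(i,j)\notin\lambda}(1-q^it^j)\equiv1-N .
\]
Hence $LB_\lambda\Pi_\lambda-K$ has order at least $\delta+1$. By \eqref{GH}, the contribution of $\lambda$ to $\mathcal C_n-KA_n$ has order at least $\deg T_\lambda+\delta+1$. Finally, $\deg T_\lambda+\delta$ is the total degree of $n+1$ distinct cells, so it is at least $D+\mu$.
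\end{proof}

In particular, the lowest degree in $\mathcal C_n$ is $D$, and $\mathcal C_n^{(0)}=\gb{\mu+1}\rho$.

\section{Configurations and vacancy numbers}

From here through section 6, $\alpha$ and $\beta$ denote nonempty partitions. We write $\ell(\alpha)$ for the number of parts of $\alpha$, and $k_s(\alpha)$ for the number of indices $i\ge2$ with $\alpha_i=s$. We order partitions lexicographically. Equivalently, we first compare the first parts, and then compare the numbers $k_s$ in decreasing order of $s$. The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one.

\begin{definition}
For $\alpha\ge\beta$, define $\omega(\alpha,\beta)=\omega(\beta,\alpha)$ to be
\[
\chi(\alpha_1=\beta_1)+\sum_{s\ge1}\Big(2\min\big(k_s(\alpha),k_s(\beta)\big)+\chi\big(k_s(\alpha)<k_s(\beta)\big)\Big).
\]
In particular $\omega(\alpha,\alpha)=2\ell(\alpha)-1$.
\end{definition}

\begin{definition}\label{vac}
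Fix $\nu\ge1$. Let $\mathbf M_\nu$ be the set of finite multisets $m$ of nonempty partitions with parts at most $\nu$, and write $m_\alpha$ for the multiplicity of $\alpha$. For $m\in\mathbf M_\nu$ and an integer $j\ge0$, put
\[
I=\sum_\alpha m_\alpha,\qquad \|m\|=\sum_\alpha|\alpha|m_\alpha,\qquad P_\alpha=\nu+1-j-|\alpha|-\sum_\beta\omega(\alpha,\beta)m_\beta .
\]
We call the $P_\alpha$ \emph{vacancy numbers}.
\end{definition}

\begin{definition}
Let $\kappa=n-\binom{\nu+1}2$. A \emph{configuration of level $\nu$} is a pair $(m,p)$, where $m\in\mathbf M_\nu$ and $p=(p_1,p_2,\dots)$ is a finitely supported sequence of nonnegative integers, such that
\[
j:=\kappa+I-\sum_rp_r\ \ge0 .
\]
Its \emph{degree} is $(\nu^3-\nu)/3+\kappa\nu+\|m\|+\sum_rrp_r$. Its \emph{weight} is the summand in \eqref{main}, with $P_\alpha$ computed from $m$ and this $j$.
\end{definition}

Informally, $p_r$ counts the occupied cells in layer $\nu+r$, and each member $\alpha$ of $m$ is an empty cell in layer $\nu-\alpha_1$. The remaining parts of $\alpha$ are labels which that cell acquires when $K$ is absorbed.

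\begin{example}
For $n=10$ and $\nu=4$ there are four configurations of degree $22$. Their weights sum to the value of $\mathcal C_{10}^{(2)}$ in Example \ref{ten}.
\[
\begin{array}{c|c|c|c|c}
m&p_1&j&P_\alpha&\text{weight}\\\hline
\{(1),(1)\}&0&2&0&\gb72\\[3pt]
\{(2)\}&0&1&1&[6][2]\\
\{(1,1)\}&0&1&-1&0\\
\{(1)\}&1&0&3&[6][4]
\end{array}
\]
\end{example}

\begin{claim}\label{omega}
For all $\alpha$ and $\beta$ we have $\omega(\alpha,\beta)\le2|\beta|-1$.
\end{claim}

\begin{proof}
If $\beta\le\alpha$, the summand for $s$ is at most $2k_s(\beta)$. So $\omega(\alpha,\beta)\le2\ell(\beta)-1$.

Now let $\beta>\alpha$, and let $v$ be the number of $s$ with $k_s(\beta)<k_s(\alpha)$. Then $\omega(\alpha,\beta)\le2\ell(\beta)-1+v$. If $\beta_1=1$, both partitions are single columns and $v=0$. If $\beta_1\ge2$, then $v\le\alpha_1\le\beta_1\le2(\beta_1-1)$. In both cases we conclude from $|\beta|\ge\ell(\beta)+\beta_1-1$.
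\end{proof}

\begin{claim}\label{bound}
Let $(m,p)$ be a configuration of level $\nu$ and degree $D+g$, and suppose that $m_\alpha>0$. If $\nu=\mu$ then $P_\alpha\ge\sigma-3g$. If $\nu=\mu+1$ then $P_\alpha\ge\rho-3g$.
\end{claim}

\begin{proof}
Put $e=\|m\|-I=\sum_\beta(|\beta|-1)m_\beta$. Then $|\alpha|\le e+1$, and Claim \ref{omega} gives $\sum_\beta\omega(\alpha,\beta)m_\beta\le I+2e$. Since $j\le\kappa+I$,
\[
P_\alpha\ge\nu-\kappa-2I-3e .
\]
If $\nu=\mu$, then $\kappa=\rho$ and $(\nu^3-\nu)/3+\kappa\nu=D$. So $I+e\le g$. As $I\ge1$, we get $P_\alpha\ge\mu-\rho+1-3g=\sigma-3g$.

If $\nu=\mu+1$, then $\kappa=-\sigma$ and $(\nu^3-\nu)/3+\kappa\nu=D-\sigma$. So $(I-\sigma)+e\le g$. Also $I\ge\sigma$, because $j\ge0$. Hence $P_\alpha\ge\rho-2(I-\sigma)-3e\ge\rho-3g$.
\end{proof}

\section{Series identities}

Put $u=z^2$ and $(\xi)_m=(1-\xi)(1-\xi u)\cdots(1-\xi u^{m-1})$. All series in this section and the next are formal, with coefficients in $\mathbb Q(z)$. In particular $(\xi)_\infty$ is given by Euler's expansions
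\[
(\xi)_\infty=\sum_m\frac{(-\xi)^mu^{\binom m2}}{(u)_m},\qquad\frac1{(\xi)_\infty}=\sum_m\frac{\xi^m}{(u)_m}.
\]
A bar denotes the automorphism $z\mapsto z^{-1}$, applied to coefficients. If $\bar\xi=\xi$, these expansions show that the bar of $(\xi z^a)_\infty$ is $1/(\xi z^{2-a})_\infty$. Therefore
\begin{equation}\label{split}
E_N(\xi)=f\bar f\quad\text{both for}\quad f=(-\xi z^{1-N})_\infty\quad\text{and for}\quad f=1/(-\xi z^{1+N})_\infty .
\end{equation}
Applying the $q$-binomial theorem to $(\xi z^{P+2})_\infty/(\xi z^{-P})_\infty$ gives, for every integer $P$,
\begin{equation}\label{glue}
\sum_{m'+m''=m}\frac{z^{-P(m'-m'')}}{(u)_{m'}\,\overline{(u)_{m''}}}=z^{-Pm}\frac{(u^{P+1})_m}{(u)_m}=\gb{P+m}m .
\end{equation}

\begin{claim}\label{gauss}
For indeterminates $X,H_1,\dots,H_\nu$,
\[
\frac1{(-X)_\infty}\prod_{r=1}^\nu\frac{(-H_r)_\infty}{(XH_r)_\infty}=\sum_{i_1,\dots,i_\nu\ge0}\frac1{(-Xu^{I_1})_\infty}\prod_{r=1}^\nu\frac{u^{\binom{i_r}2}H_r^{i_r}}{(u)_{i_r}(XH_r)_{I_r}},
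\]
where $I_r=i_r+\cdots+i_\nu$.
\end{claim}

\begin{proof}
The ${}_1\phi_1$ summation \cite[(II.5)]{GR} states that
\[
\frac{(-H)_\infty}{(XH)_\infty}=\sum_{i\ge0}\frac{u^{\binom i2}H^i\,(-X)_i}{(u)_i(XH)_i}.
\]
Replace $X$ by $Xu^J$, where $J\ge0$, and divide by $(-Xu^J)_\infty(XH)_J$. This gives
\[
\frac1{(-Xu^J)_\infty}\cdot\frac{(-H)_\infty}{(XH)_\infty}=\sum_{i\ge0}\frac1{(-Xu^{J+i})_\infty}\cdot\frac{u^{\binom i2}H^i}{(u)_i(XH)_{J+i}} .
\]
Apply this for $r=\nu,\nu-1,\dots,1$ in turn, with $H=H_r$ and $J=I_{r+1}$, starting from $I_{\nu+1}=0$.
\end{proof}

\begin{claim}\label{hall}
Suppose that $J$ objects have colors in a totally ordered set, with $m_\gamma$ objects of color $\gamma$. Then
\[
\frac1{(W)_J\prod_\gamma(u)_{m_\gamma}}=\sum_{(m_{\gamma k})}\frac{W^{\sum km_{\gamma k}}\,u^{\Sigma}}{\prod_{\gamma,k}(u)_{m_{\gamma k}}},
\]
where the sum is over arrays of nonnegative integers with $\sum_{k\ge0}m_{\gamma k}=m_\gamma$. To define $\Sigma$, give the label $k$ to $m_{\gamma k}$ objects of color $\gamma$. An unordered pair of distinct objects with colors $\gamma\ge\gamma'$ and labels $k,k'$ then contributes $2\min(k,k')+\chi(\gamma>\gamma'\text{ and }k<k')$ to $\Sigma$.
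\end{claim}

\begin{proof}
For a single color the assertion is
\begin{equation}\label{one}
\frac1{(W)_J(u)_J}=\sum_{\ell(\eta)\le J}\frac{W^{|\eta|}u^{2n(\eta)}}{\prod_{k\ge0}(u)_{n_k}}.
\end{equation}
Here $n_k$ is the number of entries equal to $k$ in $(\eta_1,\dots,\eta_J)$, and $n(\eta)=\sum_{i<i'}\min(\eta_i,\eta_{i'})$. This follows from two identities for Hall--Littlewood polynomials \cite[III.4 Ex.~1 and III.2 Ex.~1]{Mac}:
\[
\sum_\eta u^{n(\eta)}P_\eta(x;u)=\prod_i\frac1{1-x_i},\qquad P_\eta(1,u,\dots,u^{J-1};u)=\frac{u^{n(\eta)}(u)_J}{\prod_{k\ge0}(u)_{n_k}} .
\]

Multiply \eqref{one} by $(u)_J/\prod_\gamma(u)_{m_\gamma}$, which counts words of content $(m_\gamma)$ by inversions. In the term for $\eta$, cut each word into consecutive blocks of lengths $n_0,n_1,\dots$, and let $m_{\gamma k}$ be the number of letters $\gamma$ in block $k$. Inversions inside the blocks contribute $\prod_k(u)_{n_k}/\prod_{\gamma,k}(u)_{m_{\gamma k}}$. Inversions between blocks are the pairs with $\gamma>\gamma'$ and $k<k'$.
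\end{proof}

\section{The Absorption Theorem and its proof}

\begin{theorem}\label{absorb}
For $\nu\ge1$, with the notation of Definition \ref{vac},
\begin{multline*}
E_{\nu+1}(x)\prod_{r=1}^\nu E_{\nu+1-r}(y^r/x)\,E_{r+1}(-y^r)\\
=\sum_{j\ge0}\ \sum_{m\in\mathbf M_\nu}x^{j-I}y^{\|m\|}\gb{\nu+1+I}j\prod_\alpha\gb{P_\alpha+m_\alpha}{m_\alpha}.
\end{multline*}
\end{theorem}

\begin{proof}
We work in $\mathbb Q(z)[[x,y/x]]$. Put
\[
X=xz^{\nu+2},\qquad H_r=y^rx^{-1}z^{r-\nu},\qquad W_r=XH_r=y^rz^{r+2}.
\]
By \eqref{split}, the left side of the theorem is $\Phi\bar\Phi$, where
\[
\Phi=\frac1{(-X)_\infty}\prod_{r=1}^\nu\frac{(-H_r)_\infty}{(W_r)_\infty}.
\]

We first expand $\Phi$. Apply Claim \ref{gauss}, and view the term for $(i_1,\dots,i_\nu)$ as a collection with $i_r$ objects of \emph{depth} $r$ for each $r$. For $s=\nu,\nu-1,\dots,1$ in turn, expand $1/(W_s)_{I_s}$ by Claim \ref{hall}, applied to the $I_s$ objects of depth at least $s$. This gives each of them a label $k_s$, and we put $k_s=0$ for the other objects. At step $s$ the color of an object of depth $r$ is $(r,k_\nu,\dots,k_{s+1})$, and colors are ordered lexicographically. Each step leaves one factor $1/(u)_{m_\gamma}$ for each refined color $\gamma$, as the next step requires.

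At the end, an object of depth $r$ determines the partition $\alpha$ with $\alpha_1=r$ and $k_s(\alpha)=k_s$. The terms are thus indexed by $m\in\mathbf M_\nu$. An object of type $\alpha$ carries the monomial
\[
H_{\alpha_1}\prod_{i\ge2}W_{\alpha_i}=y^{|\alpha|}x^{-1}z^{|\alpha|+2\ell(\alpha)-2-\nu}.
\]

Consider the power of $u$ contributed by two distinct objects of types $\alpha\ge\beta$. The factors $u^{\binom{i_r}2}$ contribute $\chi(\alpha_1=\beta_1)$. At a step $s\le\beta_1$, either the first object has the larger color, or the colors agree and then $k_s(\alpha)\ge k_s(\beta)$. In both cases Claim \ref{hall} contributes
\[
2\min\big(k_s(\alpha),k_s(\beta)\big)+\chi\big(k_s(\alpha)<k_s(\beta)\big).
\]
A step $s>\beta_1$ contributes nothing, and this expression is then $0$ as well. So the pair contributes $u^{\omega(\alpha,\beta)}$ in total.

Now expand $1/(-Xu^I)_\infty$ and use $\omega(\alpha,\alpha)=2\ell(\alpha)-1$. We obtain
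\[
\Phi=\sum_{j,m}\frac{(-1)^jx^{j-I}y^{\|m\|}z^{\theta(j,m)}}{(u)_j\prod_\alpha(u)_{m_\alpha}},
\]
where
\[
\theta(j,m)=(\nu+2)j+2jI+\sum_\alpha(|\alpha|-\nu-1)m_\alpha+\sum_{\alpha,\beta}\omega(\alpha,\beta)m_\alpha m_\beta
\]
and the last sum is over ordered pairs.

In $\Phi\bar\Phi$, collect the pairs of terms $(j',m')$ and $(j'',m'')$ with $j'+j''=j$ and $m'+m''=m$. A quadratic form $Q$ with symmetric bilinear form $Q(\cdot,\cdot)$ satisfies $Q(v')-Q(v'')=Q(v'-v'',v'+v'')$. Hence
\[
\theta(j',m')-\theta(j'',m'')=(\nu+2+I)(j'-j'')-\sum_\alpha P_\alpha\,(m'_\alpha-m''_\alpha),
\]
where $I$ and $P_\alpha$ are those of $(j,m)$. For fixed $(j,m)$ the sum therefore factors, and \eqref{glue} evaluates each factor. The factor for $\alpha$ is $\gb{P_\alpha+m_\alpha}{m_\alpha}$. The factor for $j$ is
\[
(-1)^j\gb{j-\nu-2-I}j=\gb{\nu+1+I}j .\qedhere
\]
\end{proof}

\section{The formula and the counting rule}

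\begin{theorem}\label{formula}
Let $\nu\in\{\mu,\mu+1\}$. Formula \eqref{main} holds for $0\le g\le\mu$. Suppose further that either $\nu=\mu$ and $3g\le\sigma+1$, or $\nu=\mu+1$ and $3g\le\rho+1$. Then each nonzero weight in \eqref{main} is a product of factors $\gb Nk$ with $0\le k\le N$.
\end{theorem}

\begin{proof}
The series $A_n$ has order $D$, and $\nu\ge\mu$. So Claim \ref{product} gives
\[
\mathcal C_n\equiv A_n\prod_{r=1}^\nu E_{r+1}(-y^r)\pmod{y^{D+\mu+1}} .
\]
In the product defining $A_n$, put $x=wy^\nu$ and apply $E_N(\xi)=\xi^NE_N(1/\xi)$ to layers $0,\dots,\nu-1$. This shows that $A_n$ is $y^{(\nu^3-\nu)/3+\kappa\nu}$ times the coefficient of $x^\kappa$ in
\[
E_{\nu+1}(x)\prod_{r=1}^\nu E_{\nu+1-r}(y^r/x)\prod_{r\ge1}E_{\nu+1+r}(xy^r).
\]
Multiply by $\prod_{r=1}^\nu E_{r+1}(-y^r)$ and apply Theorem \ref{absorb}. Expand $E_{\nu+1+r}(xy^r)$ as $\sum_{p_r}\gb{\nu+1+r}{p_r}(xy^r)^{p_r}$. Taking the coefficient of $x^\kappa$ imposes $j=\kappa+I-\sum p_r$, and the power of $y$ is then the degree of $(m,p)$. This proves \eqref{main}.

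Under the further hypothesis, Claim \ref{bound} gives $P_\alpha\ge-1$ whenever $m_\alpha>0$. So each of these factors has a nonnegative upper entry, and factors with $m_\alpha=0$ equal $1$. The remaining upper entries are positive. Finally, $\gb Nk=0$ when $0\le N<k$.
\end{proof}

Since $\rho+\sigma=\mu+1$, we have $\max(\rho,\sigma)+1\ge(\mu+3)/2$. Also $2n\le\mu(\mu+3)$, so $\sqrt{2n}<\mu+3$. Hence every $g\le\sqrt{2n}/6$ satisfies $3g\le\max(\rho,\sigma)+1$, and this inequality in turn forces $g\le\mu$.

To pass to strings we use O'Hara's theorem \cite{OH}. It explicitly divides the partitions in a $k\times(N-k)$ box into chains, such that the sizes along each chain are consecutive integers placed symmetrically about $k(N-k)/2$. Thus $\gb Nk=\sum[h+1]$, with one term for each chain, where $h+1$ is the number of elements of the chain. For each configuration, fix an order on the factors of its weight.

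\begin{corollary}\label{rule}
Let $\nu$ and $g$ satisfy all the hypotheses of Theorem \ref{formula}. Let $a\ge b$ and $a+b=D+g$. The multiplicity of $s_{a,b}$ in $\mathcal C_n$ is the number of ways to choose:
\begin{enumerate}
\item a configuration of level $\nu$ and degree $D+g$ with nonzero weight;
\item for the $i$th factor of its weight, an O'Hara chain, with $h_i+1$ elements say;
\item integers $f_i$ such that
\[
0\le f_i\le\min\Big(h_i,\ \sum_{l<i}(h_l-2f_l)\Big),\qquad\sum_i(h_i-2f_i)=a-b .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Expand each weight by O'Hara's theorem. Then multiply from left to right, using $[h+1][h'+1]=\sum_{f=0}^{\min(h,h')}[h+h'-2f+1]$.
\end{proof}

This completes the proof of Result \ref{res1}.

\begin{remark}
Some restriction on $g$ is needed for \eqref{main} to be free of signs. For $n=6$, $\nu=3$ and $g=2$, the configuration $m=\{(1,1)\}$ has weight $-[5]$. It cancels the weight $[5]$ of $m=\{(2)\}$, leaving $\mathcal C_6^{(2)}=[5][3]$.
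\end{remark}

\begin{remark}
The same argument treats the $q,t$-Schr\"oder polynomials $\langle\nabla e_{n+k},e_nh_k\rangle$. In \eqref{GH}, sum over $\lambda\vdash n+k$ and replace one factor $T_\lambda$ by $\langle\tilde H_\lambda,e_nh_k\rangle=e_n[B_\lambda]$ (see \cite{Hag}). The first sum becomes the Schr\"oder polynomial, and the second becomes $A_n\,h_k[1/L]$. Each monomial of $e_n[B_\lambda]$ comes from $n$ cells of $\lambda$, so the proof of Claim \ref{product} gives
\[
\langle\nabla e_{n+k},e_nh_k\rangle\equiv\mathcal C_n\cdot\sum_{k_0+k_1+\cdots=k}\ \prod_{a\ge0}y^{ak_a}\gb{a+k_a}{k_a}\pmod{y^{D+\mu+1}} .
\]
Theorem \ref{formula} therefore gives a cancellation-free formula for these polynomials in the same degrees.
\end{remark}

\section{The case of the first factor and three-row plethysm}

For a symmetric function $f$, write $f^{(a)}=f(z^a,z^{a-2},\dots,z^{-a})$, the alphabet being empty when $a=-1$. Thus $h_m^{(a)}=\gb{a+m}m$. Kirillov \cite{Kir} expresses every $s_\eta^{(a)}$ as an explicit sum of products of Gaussian polynomials with a common center, and \cite{PPS} turns this into a counting rule for its strings. Put
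\[
G_{-1}=1,\qquad G_a=G_{a-1}\sum_{m\ge0}h_m^{(a)}(wy^a)^m,\qquad G_\infty=\lim_{a\to\infty}G_a .
\]

\begin{theorem}\label{pleth}
We have $LG_\infty=L+w+\sum_{a\ge0}G_{a-1}R_a$, where
\[
R_a=(wy^a)^2[2a+1]+\sum_{m\ge3}(wy^a)^m\Big(h_m^{(a)}+y\,[m-2]\,h_m^{(a-1)}+y^2s_{(m-2,1,1)}^{(a)}\Big).
\]
If $n\ge1$ and $\lambda=(\lambda_1,\lambda_2,\lambda_3)\vdash nd$ has $\lambda_2\le d$, then the coefficient of $s_\lambda$ in $h_n[h_d]$ is the multiplicity of $[\lambda_2-\lambda_3+1]$ in the coefficient of $w^ny^{\lambda_2+\lambda_3}$ in $w+\sum_aG_{a-1}R_a$.
\end{theorem}

\begin{proof}
We have $G_\infty=1+\sum_aG_{a-1}\sum_{m\ge1}h_m^{(a)}(wy^a)^m$ and $L=1-[2]y+y^2$. Put $U_a=y^a[a+1]-y^{a+1}[a]$, so that $U_0=1$ and $Ly^a[a+1]=U_a-U_{a+1}$. Summing by parts, the terms with $m=1$ contribute $w+w\sum_a(G_a-G_{a-1})U_{a+1}$ to $LG_\infty$. Hence $LG_\infty-L-w$ equals
\[
\sum_{a\ge0}G_{a-1}\sum_{m\ge2}(wy^a)^m\Big(h_m^{(a)}+y\big([a+2]h_{m-1}^{(a)}-[2]h_m^{(a)}\big)-y^2s_{(m-1,1)}^{(a)}\Big),
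\]
where we used $h_{m-1}h_1-h_m=s_{(m-1,1)}$.

The identity $[i][j]-[i-2][j-2]=[2][i+j-2]$ gives
\[
[a+2]h_{m-1}^{(a)}-[2]h_m^{(a)}=[m-2]h_m^{(a-1)},\qquad h_2^{(a)}=[2a+1]+e_2^{(a-1)} .
\]
Collect the terms $e_2^{(a-1)}$ and shift the index $a$:
\[
\sum_{a\ge1}G_{a-1}(wy^a)^2e_2^{(a-1)}=\sum_{a\ge0}G_{a-1}\sum_{m\ge2}(wy^a)^my^2\,e_2^{(a)}h_{m-2}^{(a)} .
\]
By the Pieri rule, $e_2h_{m-2}-s_{(m-1,1)}$ is $0$ for $m=2$ and $s_{(m-2,1,1)}$ for $m\ge3$. This proves the first assertion.

The coefficient of $w^n$ in $G_d$ is $h_n[h_d](1,q,t)$. For $\eta$ with at most three rows, expanding the bialternant gives
\[
L\,s_\eta(1,q,t)=s_{\eta_2,\eta_3}-s_{\eta_1+1,\eta_3}+s_{\eta_1+1,\eta_2+1}.
\]
Suppose that $|\eta|=|\lambda|$. If the second string were $s_{\lambda_2,\lambda_3}$, then $\eta_2=\lambda_1+1>\eta_1$. If the third were, then $\eta_3=\lambda_1+2>\eta_1$. Both are impossible. So the coefficient of $s_\lambda$ in $h_n[h_d]$ is the coefficient of $w^ns_{\lambda_2,\lambda_3}$ in $LG_d$.

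It remains to replace $G_d$ by $G_\infty$, which is a standard stability argument (compare \cite{Bri}). Each coefficient of $G_\infty-G_d$ is the character of a sum of submodules of $GL_2$-modules $\mathrm{Sym}^a\mathbb C^2\otimes V$, with $a>d$ and $V$ polynomial. Also $L=1-s_{1,0}+s_{1,1}$. By the Pieri rule, every string occurring in $L(G_\infty-G_d)$ has first index greater than $d$. Since $\lambda_2\le d$, the replacement does not change the coefficient.
\end{proof}

Every factor in $G_{a-1}R_a$ has an explicit expansion into strings. Multiplying these as in Corollary \ref{rule} gives a counting rule, which establishes Result \ref{res2}.

\end{document}
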